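\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}

\begin{document}
\title[A short proof of weak asymptotics]{A short proof of weak asymptotics for Schr\"odinger evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Denisov's theorem that modified wave operators
for the Schr\"odinger equation on the half-line exist in the time-averaged
sense. The argument uses no trace formula and works for every square
summable potential, so the logarithmic weight in the original hypothesis
is not needed.
\end{abstract}\vspace{1cm}

Let
\[
H=-\partial^2_{xx}+q,\quad x>0,
\]
be the Schr\"odinger operator with the Dirichlet condition at the origin.
We assume only that $q$ is real and
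\begin{equation}\label{hyp}
q\in L^2(\mathbb{R}^+).
\end{equation}

Denisov \cite{den2} proved that modified wave operators exist in an
averaged sense if $q(x)\ln(x+2)\in L^2(\mathbb{R}^+)$, and asked whether
\eqref{hyp} is enough. His proof studies the evolution at each time and
treats high, low and negative energies separately. Its main input is the
strong asymptotics of generalized eigenfunctions from \cite{den1}, which
rests on the Killip--Simon sum rule \cite{ks} and on a multiplicative
representation of the modified Jost function. We use none of this and
obtain the theorem under \eqref{hyp}. Since the dynamics are isometric,
it suffices to find the \emph{weak} limit of the time averages and to check
that it has full norm. Cauchy's theorem reduces both tasks to a crude
estimate of the Weyl solution at complex energies.

Without averaging, modified wave operators were constructed in \cite{ck}
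for $q\in L^p(\mathbb{R}^+)$, $1\le p<2$. Wave operators for oscillating
potentials \cite{dm} and for Jacobi matrices in the Szeg\H{o} class
\cite{dy} are known to exist under logarithmic conditions.\footnote{The
arXiv source file of \cite{dy} also contains a commented-out statement on
Ces\`aro limits for the whole Szeg\H{o} class. It is not part of that paper
and is not used here.} For Dirac operators, see \cite{bd}. The modified
dynamics, the modified Jost function and the formula for the limit are
taken from \cite{den1,den2}. The idea of working on a thin triangle, with
a weight that vanishes at two vertices, goes back to Killip \cite{killip}
and is also used in \cite{den1}. Upgrading convergence by comparing norms
is a classical device, used for wave operators in \cite{dm}.\bigskip

We first fix the notation. For $f\in L^2(\mathbb{R}^+)$, let $f_o$ be its
odd extension, and put
\[
\hat f_o(k)=\int_{\mathbb{R}}f_o(x)e^{ikx}dx,\qquad
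Q(x)=\int_0^xq(s)ds,\qquad \kappa=-\frac1{(1+i)\sqrt{2\pi}}.
\]
The modified free evolution is
\[
[U(t)f](x)=\kappa\,\frac{e^{ix^2/(4t)}}{\sqrt t}\,\hat f_o\Bigl(\frac x{2t}\Bigr)
e^{-itQ(x)/x},\qquad x,t>0.
\]
By Plancherel's theorem,
\begin{equation}\label{iso}
\|U(t)f\|_2^2=\frac1{2\pi}\int_0^\infty|\hat f_o(k)|^2dk=\|f\|_2^2.
\end{equation}

Let $u(x,k)$ and $v(x,k)$ solve $-y''+qy=k^2y$ with $u(0)=v'(0)=0$ and
$u'(0)=v(0)=1$. Both are entire in $E=k^2$. We need only the following
textbook facts about $H$ (see, e.g., \cite[Chapters 6 and 9]{teschl}).
Its domain is $\{g\in W^{2,2}(\mathbb{R}^+):g(0)=0\}$, its graph norm is
equivalent to the $W^{2,2}$ norm, and its negative spectrum is discrete.
For $k^2\notin\mathbb{R}$, the Weyl solution
\[
\psi(x,k)=v(x,k)+m(k^2)u(x,k)
\]
belongs to $W^{2,2}(\mathbb{R}^+)$, where
\begin{equation}\label{m}
m(z)=c_0+\int_{\mathbb{R}}\Bigl(\frac1{E-z}-\frac E{1+E^2}\Bigr)d\rho(E),
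\qquad c_0\in\mathbb{R},\quad \int_{\mathbb{R}}\frac{d\rho(E)}{1+E^2}<\infty.
\end{equation}
The transform $\breve g=\int_0^\infty g(x)u(x,k)dx$ is a unitary map of
$L^2(\mathbb{R}^+)$ onto $L^2(d\rho)$. It turns $H$ into multiplication
by $E$, and its inverse is $g(x)=\int\breve g\,u(x,k)d\rho$. For $E>0$ we
use $k=\sqrt E$ as the variable and write
$d\rho=d\rho_s+2k\mu(k^2)dk$, with $\rho_s$ singular.

Throughout, $I=(a,b)$ with $0<a<b<\infty$, and constants may depend on
$I$ and $q$. If $\breve g$ vanishes outside $I$, then
$|g(x)|\lesssim\|g\|_2+\|Hg\|_2\lesssim\|g\|_2$ by the Sobolev embedding.
By duality,
\begin{equation}\label{bd}
\sup_{x>0}\int_Iu(x,k)^2d\rho<\infty.
\end{equation}

For $\Re k>0$, define
\[
\theta(x,k)=kx-\frac{Q(x)}{2k},\qquad J_x(k)=u(x,k)e^{i\theta(x,k)},\qquad
D_x(k)=\psi(x,k)e^{-i\theta(x,k)},
\]
where $k\notin\mathbb{R}$ in the last formula. We need two lemmas. The
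first gives the asymptotics of these functions off the real line.

\begin{lemma}\label{complex}
There is a zero-free analytic function $D$ in the quadrant $\Re k>0$,
$\Im k>0$ such that, at every point of the quadrant,
\[
D_x(k)\to D(k),\qquad J_x(k)\to\frac{i}{2kD(k)},\qquad e^{i\theta(x,k)}\to0,
\qquad x\to\infty.
\]
If $k=\xi+i\eta$ with $a\le\xi\le b$ and $0<\eta\le b$, then $|D_x(k)|$,
$|J_x(k)|$ and $|e^{i\theta(x,k)}|$ are at most $\exp(C\eta^{-3})$,
uniformly in $x$.
\end{lemma}

\begin{proof}
Since $\psi,\psi'\to0$ at infinity, the equation for $\psi$ gives
\[
\Im(\psi'\overline\psi)(x)=2\xi\eta\int_x^\infty|\psi(s)|^2ds,\qquad
(\psi'-ik\psi)(x)=-\int_x^\infty q(s)e^{ik(s-x)}\psi(s)ds.
\]
The first identity shows that $\psi$ has no zeros. Put $r=\psi'/\psi-ik$.
Applying the Cauchy--Schwarz inequality to the second identity and then
using the first, we get
\[
|r(x)|^2\le\beta(x)^2\,\frac{\xi+\Im r(x)}{2\xi\eta},\qquad
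\beta(x)^2=\int_x^\infty q(s)^2e^{-2\eta(s-x)}ds.
\]
Here $\beta(x)\le\|q\|_{L^2(x,\infty)}$ and
$\|\beta\|_2^2\le\|q\|_2^2/(2\eta)$. The quadratic inequality yields
\[
|r|\le\frac{\beta}{\sqrt{2\eta}}+\frac{\beta^2}{2\xi\eta}\lesssim\frac\beta\eta,
\]
so
\[
\|r\|_\infty\lesssim\eta^{-1},\qquad \|r\|_2^2\lesssim\eta^{-3},\qquad
\lim_{x\to\infty}r(x)=0.
\]
We have $\psi(x)=\exp(ikx+\int_0^xr)$, and $r$ solves the Riccati equation
$2ikr=q-r'-r^2$. Hence
\[
D_x=\exp\left(\frac1{2ik}\Bigl(r(0)-r(x)-\int_0^xr(s)^2ds\Bigr)\right).
\]
Thus $|D_x|^{\pm1}\le\exp(C\eta^{-3})$ and $D_x$ has a nonzero limit $D$,
which is analytic by Vitali's theorem.

Next, for $0\le\sigma\le x$,
\[
\Im\bigl(\theta(x,k)-\theta(x-\sigma,k)\bigr)
=\eta\sigma+\frac{\eta}{2|k|^2}\int_{x-\sigma}^xq(s)ds
\ge\eta\sigma-C\eta\sqrt\sigma\ge\frac{\eta\sigma}2-C'.
\]
The case $\sigma=x$ proves the claims about $e^{i\theta}$. Finally,
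$u(x)=\psi(x)\int_0^x\psi(s)^{-2}ds$, that is,
\[
J_x=D_x\int_0^xe^{2i(\theta(x,k)-\theta(x-\sigma,k))}D_{x-\sigma}^{-2}\,d\sigma.
\]
The exponential is $O(e^{-\eta\sigma})$, which gives the bound for $J_x$.
For fixed $\sigma$ it tends to $e^{2ik\sigma}$ as $x\to\infty$. By dominated
convergence, $J_x\to D^{-1}\int_0^\infty e^{2ik\sigma}d\sigma=i/(2kD)$.
\end{proof}

The function $j_m=1/D$ is the modified Jost function of \cite{den1}.
Indeed, the latter is the limit of $e^{i\theta}(u'-iku)$, and this expression
equals $D_x^{-1}+r(x)J_x$ because $\psi u'-\psi'u=1$. The second lemma
moves the asymptotics to the real line.

\begin{lemma}\label{real}
There is a function $J$ on $(0,\infty)$ such that, for every $I$,
$J_x\to J$ weakly in $L^2(I,d\rho)$ as $x\to\infty$. It satisfies
\begin{equation}\label{norm}
|J|^2d\rho=\frac{dk}{2\pi}.
\end{equation}
\end{lemma}

\begin{proof}
Take the rhombus with diagonal $[a,b]$ whose sides make the angle $\pi/12$
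with this diagonal. Let $\Gamma_+$ and $\Gamma_-$ be the upper and lower
halves of its boundary, both oriented from $a$ to $b$. Put
\[
w(k)=\exp\bigl(-(k-a)^{-4}-(b-k)^{-4}\bigr).
\]
In the rhombus, $\Re(k-a)^{-4}\ge\frac12|k-a|^{-4}$, and likewise for $b-k$.
So $w$ decays there faster than any power at $a$ and $b$, and
\begin{equation}\label{w}
w>0\ \text{ on } I,\qquad |w(k)|\le\exp(-c|\Im k|^{-4})\ \text{ on }\Gamma_\pm,
\quad c>0.
\end{equation}

Let $g$ be analytic in $\Re k>0$. By Cauchy's formula, for real $E$,
\[
\frac1{\pi i}\int_{\Gamma_+-\Gamma_-}\frac{w(k)g(k)}{E-k^2}\,k\,dk=
\begin{cases}(wg)(\sqrt E),&a^2<E<b^2,\\0,&\text{otherwise}.\end{cases}
\]
The terms in \eqref{m} that do not depend on $z$ contribute nothing to such
a contour integral. Therefore
\[
\int_Iwg\,d\rho=\frac1{\pi i}\int_{\Gamma_+-\Gamma_-}w(k)g(k)\,m(k^2)\,k\,dk.
\]
Fubini's theorem applies because of \eqref{w}: for $z=k^2$, $k\in\Gamma_\pm$,
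the integrand in \eqref{m} is $O(|\Im k|^{-1}(1+E^2)^{-1})$. Now replace $g$
by $gue^{-i\theta}$. On $I$ we have $ue^{-i\theta}=\overline{J_x}$. On the
contour, $mu=\psi-v$, and the entire function $v$ contributes nothing. Thus
\[
\int_Iwg\,\overline{J_x}\,d\rho=\frac1{\pi i}\int_{\Gamma_+-\Gamma_-}wg\,D_x\,k\,dk.
\]
By Lemma \ref{complex}, $D_x\to D$ on $\Gamma_+$, while on $\Gamma_-$
\[
D_x(k)=\overline{D_x(\bar k)e^{2i\theta(x,\bar k)}}\to0.
\]
On both paths $|D_x|\le\exp(C|\Im k|^{-3})$, so $wD_x$ is uniformly bounded
by \eqref{w}, and we may pass to the limit under the integral sign.

The functions $J_x$ are bounded in $L^2(I,d\rho)$ by \eqref{bd}. The products
$wg$ with polynomial $g$ are dense in this space, by the Weierstrass theorem
and the positivity of $w$. Hence $J_x$ has a weak limit $J$, and
\begin{equation}\label{key}
\int_Iwg\,\overline J\,d\rho=\frac1{\pi i}\int_{\Gamma_+}wg\,D\,k\,dk
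\end{equation}
for all $g$ analytic in $\Re k>0$. The limits for different intervals agree
on overlaps.

To prove \eqref{norm}, observe that $J_x$ is itself analytic in $\Re k>0$.
Replace $g$ by $gJ_x$ in \eqref{key} and let $x\to\infty$. Use weak convergence
on the left. On the right, $J_xDk\to i/2$, and $wJ_xD$ is uniformly bounded
by Lemma \ref{complex} and \eqref{w}. We obtain
\[
\int_Iwg\,|J|^2d\rho=\frac1{2\pi}\int_{\Gamma_+}wg\,dk=\frac1{2\pi}\int_Iwg\,dk.
\]
This holds for all polynomials $g$, and \eqref{norm} follows.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $q\in L^2(\mathbb{R}^+)$ be real. For $f\in L^2(\mathbb{R}^+)$, define
$W_f$ by
\[
\breve W_f=-\hat f_o(k)J(k)\quad\text{for }E>0,\qquad
\breve W_f=0\quad\text{for }E\le0.
\]
Then
\begin{equation}\label{claim}
\lim_{T\to\infty}\frac1T\int_0^T\|e^{itH}U(t)f-W_f\|_2^2\,dt=0.
\end{equation}
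The map $f\mapsto W_f$ is an isometry onto the absolutely continuous subspace
of $H$. Explicitly,
\begin{equation}\label{formula}
\breve W_f=\frac{\hat f_o(k)\,j_m(k+i0)}{2ik}\,\chi_\Theta(E),
\end{equation}
where $\Theta$ is the complement in $(0,\infty)$ of a Lebesgue null set
carrying $\rho_s$.
\end{theorem}

Formula \eqref{formula} is the expression found in \cite{den2}.

\begin{proof}
By \eqref{iso} and \eqref{norm}, both $U(t)$ and $f\mapsto W_f$ are linear
isometries. So it is enough to prove \eqref{claim} when
$F=\hat f_o|_{\mathbb{R}^+}$ belongs to $C_c^\infty(I)$ for some $I$. We will
show that, for every $h\in C_c^\infty(0,\infty)$,
\begin{equation}\label{weak}
A_T:=\frac1T\int_0^\infty h(t/T)\langle e^{itH}U(t)f,W_f\rangle\,dt
\to\|f\|_2^2\int_0^\infty h(\tau)d\tau,\qquad T\to\infty.
\end{equation}
This suffices. Indeed,
\[
\|e^{itH}U(t)f-W_f\|_2^2=2\|f\|_2^2-2\Re\langle e^{itH}U(t)f,W_f\rangle.
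\]
Taking $h\ge0$ with $h\ge1$ on $[\epsilon,1]$, we see from \eqref{weak} that the
upper limit of the average in \eqref{claim} is at most $4\epsilon\|f\|_2^2$,
for every $\epsilon\in(0,1)$.\bigskip

To prove \eqref{weak}, pass to the spectral representation, integrate in time
first, and substitute $x=Ts$, $t=T\tau$. This gives
\begin{equation}\label{AT}
A_T=-\int_S\int_IK_T(s,k)\,u(Ts,k)\,\overline{F(k)J(k)}\,d\rho\,ds,
\end{equation}
where $S=\{2k\tau:k\in[a,b],\ \tau\in\operatorname{supp}h\}$ is a compact
subset of $(0,\infty)$ and
\[
K_T(s,k)=\kappa\sqrt T\int_0^\infty h(\tau)F\Bigl(\frac s{2\tau}\Bigr)
e^{iT(p^2\tau+s^2/(4\tau))}\frac{d\tau}{\sqrt\tau},\qquad
p^2=k^2-\frac{Q(x)}x.
\]
Since $|Q(x)|\le|Q(R)|+\sqrt x\,\|q\|_{L^2(R,\infty)}$ for $x>R$, we have
$Q(x)=o(\sqrt x)$. So for large $T$ we may take $p>0$, and
\begin{equation}\label{p}
p=k+o(1),\qquad px=kx-\frac{Q(x)}{2k}+O\Bigl(\frac{Q(x)^2}x\Bigr)=\theta(x,k)+o(1).
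\end{equation}
Here and below, $o(1)$ is uniform in $(s,k)\in S\times I$ as $T\to\infty$.

The substitution $y=p\sqrt\tau-s/(2\sqrt\tau)$ is a diffeomorphism of
$(0,\infty)$ onto $\mathbb{R}$, and $p^2\tau+s^2/(4\tau)=ps+y^2$. Hence
\[
K_T=\kappa e^{ipx}\sqrt T\int_{\mathbb{R}}e^{iTy^2}B(y)dy,\qquad
B(y)=\frac{h(\tau)F(s/(2\tau))}{p/2+s/(4\tau)}.
\]
The parameters $s,p$ stay in a compact subset of $(0,\infty)$, so the supports
and the derivatives of $B$ are uniformly bounded. By Parseval's formula,
\[
\sqrt T\int_{\mathbb{R}}e^{iTy^2}B(y)dy
=\frac{e^{i\pi/4}}{2\sqrt\pi}\int_{\mathbb{R}}e^{-i\omega^2/(4T)}\hat B(\omega)d\omega
=\sqrt\pi e^{i\pi/4}B(0)+O(T^{-1}).
\]
Now $B(0)=h(s/(2p))F(p)/p$ and $\kappa\sqrt\pi e^{i\pi/4}=-1/2$. Together with
\eqref{p}, this yields
\[
K_T(s,k)=-\frac1{2k}\,h\Bigl(\frac s{2k}\Bigr)F(k)e^{i\theta(Ts,k)}+o(1).
\]
Insert this into \eqref{AT}. By \eqref{bd}, the error contributes $o(1)$, and so
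\[
A_T=\int_S\int_I\frac1{2k}\,h\Bigl(\frac s{2k}\Bigr)|F|^2J_{Ts}\,\overline J\,d\rho\,ds+o(1).
\]
The inner integral is bounded by \eqref{bd}, and it converges for each $s$ by
Lemma \ref{real}. Therefore
\[
A_T\to\int_I|F|^2|J|^2\int_Sh\Bigl(\frac s{2k}\Bigr)\frac{ds}{2k}\,d\rho
=\|f\|_2^2\int_0^\infty h(\tau)d\tau.
\]
This proves \eqref{weak}, and hence \eqref{claim}.\bigskip

It remains to describe the limit. By \eqref{norm}, $J=0$ $\rho_s$-a.e., and
\begin{equation}\label{mu}
4\pi k\,\mu(k^2)|J(k)|^2=1\quad\text{for Lebesgue a.e. }k>0.
\end{equation}
So the functions $\breve W_f$ are exactly the elements of $L^2(d\rho)$ that
vanish off $\Theta$. They correspond to the absolutely continuous subspace,
because the negative spectrum is discrete.

For \eqref{formula}, note that $\overline J\,d\rho=dk/(2\pi J)$, and let
$\Phi_1(\zeta)$ and $\Phi_2(\zeta)$ be the left and right sides of \eqref{key}
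with $g(k)=(k-\zeta)^{-1}$. These Cauchy integrals agree for $\Re\zeta<0$, hence
everywhere outside the closed triangle bounded by $I$ and $\Gamma_+$.
Continuation through $\Gamma_+$ gives
$\Phi_1(\zeta)=\Phi_2(\zeta)+2\zeta w(\zeta)D(\zeta)$ inside the triangle. Since
$\Phi_2$ is analytic across $I$, Fatou's theorem on Poisson integrals shows that,
for a.e. $k\in I$,
\[
2kw(k)D(k+i0)=\lim_{\epsilon\downarrow0}
\bigl(\Phi_1(k+i\epsilon)-\Phi_1(k-i\epsilon)\bigr)=\frac{iw(k)}{J(k)}.
\]
Thus $J(k)=ij_m(k+i0)/(2k)$ for Lebesgue a.e. $k>0$, which is \eqref{formula}.
\end{proof}

Identity \eqref{mu} also recovers the theorem of Deift and Killip \cite{dk} that
$\mu>0$ a.e. on $\mathbb{R}^+$. The time average is used in an essential way in
\eqref{AT}, and our argument does not decide whether $e^{itH}U(t)f$ itself
converges under \eqref{hyp}.

\end{document}
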